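\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Axial symmetry of spherical Onsager vortices]{Axial symmetry of spherical Onsager vortices in an external field of arbitrary strength.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.-S. Lin conjectured that all solutions of the mean field equation for the spherical Onsager vortex are axially symmetric when $\beta\le16\pi$, whatever the strength $\gamma>0$ of the external field. We prove this for $\beta\le12\pi$ and every $\gamma>0$, by a moving sphere argument which works above the critical mass $8\pi$. In the whole range $\beta\le 16\pi$, again for every $\gamma>0$, we show that a solution is axially symmetric as soon as its gradient vanishes at one specified pole, and that no symmetry-breaking bifurcation occurs. For $12\pi<\beta\le16\pi$ the conjecture is reduced to this condition at one point, but it is not settled.
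\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{ons}
\Delta v+\frac{\exp(\beta v-\gamma\langle n,y\rangle)}{\int_{\S^2}\exp(\beta v-\gamma\langle n,y\rangle)\,dV}-\frac1{4\pi}=0\quad\mbox{on }\S^2,\qquad\int_{\S^2}v\,dV=0,
\end{equation}
where $\S^2\subset\R^3$ is the round unit sphere, $n$ is a unit vector and $\beta,\gamma>0$. It describes the mean field equilibria of point vortices on the sphere at negative temperature, with $\gamma$ the multiplier of the angular momentum, see \cite{CK,L1}. Solutions are understood to be smooth. We call a solution \emph{axially symmetric} if it is invariant under all rotations about $n$.

\subsection{Lin's conjecture} For $\beta<8\pi$, Lin \cite{L1} proved by moving planes that the solution is unique and axially symmetric. He proposed the following statement, recorded as Conjecture B in \cite{BGJM}.

\medskip
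\noindent\textbf{Conjecture A.} \emph{If $\gamma>0$ and $\beta\le16\pi$, all solutions of \eqref{ons} are axially symmetric.}
\medskip

For $\beta=8\pi$ there are no solutions (Remark \ref{crit}). Above $8\pi$ the weight loses the monotonicity that moving planes require. Lin \cite{L2} obtained axial symmetry for $8\pi<\beta\le\beta_0(\gamma)$, with $\beta_0(\gamma)$ not explicit. The Sphere Covering Inequality of Gui and Moradifam, and its singular version due to Bartolucci, Gui, Jevnikar and Moradifam, gave the next two results.

\medskip
\noindent\textbf{Theorem B} (\cite{GM})\textbf{.} \emph{Conjecture A holds if $8\pi<\beta\le16\pi$ and $\gamma\le\frac{\beta}{8\pi}-1$.}

\medskip
\noindent\textbf{Theorem C} (\cite{BGJM})\textbf{.} \emph{If $8\pi<\beta\le16\pi$ and
$$\gamma\le3-\tfrac\beta{8\pi}+\sqrt{2\left(3-\tfrac\beta{8\pi}\right)\left(2-\tfrac\beta{8\pi}\right)},$$
then each solution is even with respect to some plane containing the axis $\R n$.}
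\medskip

Thus Theorem B needs $\gamma\le1$, while Theorem C needs $\gamma<4$ and yields a single reflection. These restrictions come from the method. For $\gamma>\frac\beta{8\pi}-1$ the logarithm of the weight is superharmonic near $-n$, and the resulting loss in the Alexandrov--Bol inequality grows with $\gamma$. The recent advances \cite{GM2,CGMZ} concern the case $\gamma=0$.

\subsection{Symmetry for all $\gamma$} Our first result has no restriction on $\gamma$. To our knowledge it is the first of this kind for any $\beta>8\pi$.

\begin{thm}\label{t1}
Let $8\pi<\beta\le12\pi$ and $\gamma>0$. Then every solution of \eqref{ons} is axially symmetric.
\end{thm}

The proof uses no isoperimetric inequality. After a conformal change the weight has a single minimum, on the equator, and we move circles orthogonal to the equator. This device is due to Bianchi \cite{Bi} in the critical case, and we use it in integral form, as in \cite{CLO}. The supercritical mass produces a term of the wrong sign. The new point is that this term is beaten by the potential of the mass in excess on the far side of the circle, provided two moments of the solution are small. We find directions where they are small by averaging.

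\subsection{The range up to $16\pi$} Our second result reduces Conjecture A to a condition at a single point.

\begin{thm}\label{t2}
Let $8\pi<\beta\le16\pi$, $\gamma>0$, and let $v$ solve \eqref{ons}. The following are equivalent:

$(i)$ $v$ is axially symmetric;

$(ii)$ $v$ is invariant under one nontrivial rotation about $n$;

$(iii)$ $\nabla v(-n)=0$.
\end{thm}

In particular, a solution with two different planes of symmetry through the axis is axially symmetric. Theorem \ref{t2} rests on a Bochner identity for the difference of two solutions. It requires a suitable weight to be subharmonic, whereas the Sphere Covering Inequality requires this of its logarithm. Our weights satisfy the weaker condition for every $\gamma$.

The underlying formula is that of Bochner, Kodaira and H\"ormander \cite{H}. Identities of Obata type for a single solution, with a weight $e^{-u/2}$ or $e^{-u}$, appear in \cite{DEJ,CGMZ}. Meromorphic quadratic differentials were used to study Jacobi fields of branched covers of $\S^2$ in \cite{MR}.

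Our third result excludes symmetry breaking by bifurcation.

\begin{thm}\label{t3}
Let $\mathcal S\subset\R^2\times C^2(\S^2)$ be the set of triples $(\beta,\gamma,v)$ solving \eqref{ons} with $8\pi<\beta\le16\pi$ and $\gamma>0$. At an axially symmetric solution, the kernel of the linearized operator consists of axially symmetric functions. The axially symmetric solutions form an open and closed subset of $\mathcal S$.
\end{thm}

\begin{rem}
We do not prove Conjecture A in full. Our results leave open the existence of solutions with $12\pi<\beta\le16\pi$ and $\nabla v(-n)\neq0$. Such a solution could not lie in a connected subset of $\mathcal S$ containing an axially symmetric solution, or any solution with $\beta\le12\pi$.
\end{rem}

Section \ref{s2} contains the Kazdan--Warner identities and the conformal change. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in sections \ref{s3}, \ref{s4} and \ref{s5} respectively.

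\section{Kazdan--Warner identities and a conformal change.}\label{s2}

We take $n=e_3=(0,0,1)$ and set
$$\lambda=\frac{\beta}{4\pi},\qquad a=\lambda-2,\qquad h=e^{-\gamma y_3}.$$
For a suitable constant $c$, the function $u=\beta v+c$ satisfies
\begin{equation}\label{eq}
\Delta u+\rho=\lambda,\qquad\rho=he^u,\qquad\int_{\S^2}\rho\,dV=\beta .
\end{equation}
The first part of the next lemma is the Kazdan--Warner identity \cite{KW} for \eqref{eq}.

\begin{lem}\label{kw}
If $u$ solves \eqref{eq}, then for $j=1,2$,
\begin{equation}\label{mom}
\int_{\S^2}\rho\,y_j\,dV=0,\qquad\int_{\S^2}u\,y_j\,dV=0 .
\end{equation}
If moreover $\Delta\phi+\rho\phi=0$, then
\begin{equation}\label{linmom}
\int_{\S^2}\rho\,\phi\,y_j\,dV=\int_{\S^2}\rho\,\phi\,y_jy_3\,dV=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $X$ be a conformal vector field and $\kappa_X=X\log h-\frac a2\dv X$. Recall that $\Delta\dv X=-2\dv X$. The Dirichlet integral is conformally invariant, so $\int\Delta u\,Xu=0$. Hence
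$$\int\rho\,Xu=\lambda\int Xu=-\lambda\int u\dv X=\frac\lambda2\int\Delta u\dv X=-\frac\lambda2\int\rho\dv X .$$
On the other hand $\int\rho\,Xu=-\int\rho\,(\dv X+X\log h)$. Therefore $\int\rho\,\kappa_X=0$.

Next, $\Delta(Xu)=X\Delta u+(\dv X)\Delta u$, so $\psi=Xu+\frac\lambda2\dv X$ solves $\Delta\psi+\rho\psi=-\rho\,\kappa_X$. Pairing with $\phi$ gives $\int\rho\,\phi\,\kappa_X=0$.

For the rotations about horizontal axes, the functions $\kappa_X$ span $\{y_1,y_2\}$. For $X=\nabla y_j$ we have $\kappa_X=ay_j+\gamma y_jy_3$. Finally $2\int uy_j=-\int\Delta u\,y_j=\int\rho y_j$.
\end{proof}

\begin{rem}\label{crit}
The choice $X=\nabla y_3$ gives $\gamma\int\rho\,(1-y_3^2)=a\int\rho\,y_3$. This is impossible if $a=0$.
\end{rem}

From now on $a>0$. Let $\tau\in(0,1)$ be defined by $\gamma(1-\tau^2)=a\tau$. Let $y=\Phi(x)$ be the conformal map of $\S^2$ given by
$$y_j=\frac{\sqrt{1-\tau^2}\,x_j}{1+\tau x_3}\quad(j=1,2),\qquad y_3=\frac{x_3+\tau}{1+\tau x_3}.$$
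Its Jacobian $J=(1-\tau^2)(1+\tau x_3)^{-2}$ satisfies $\Delta\log J=2(1-J)$. Thus $\tilde u=u\circ\Phi+\frac\lambda2\log J$ and $\tilde\rho=J\,\rho\circ\Phi$ satisfy
\begin{equation}\label{eqK}
\Delta\tilde u+\tilde\rho=\lambda,\qquad\tilde\rho=K(x_3)e^{\tilde u},\qquad K=J^{-a/2}\,h\circ\Phi .
\end{equation}
By the choice of $\tau$,
\begin{equation}\label{well}
(\log K)'(x_3)=\frac{a\tau}{1+\tau x_3}-\frac{\gamma(1-\tau^2)}{(1+\tau x_3)^2}=\frac{a\tau^2x_3}{(1+\tau x_3)^2}.
\end{equation}
So $K$ decreases on $[-1,0]$ and increases on $[0,1]$. This is all we shall need about $K$, which is why the size of $\gamma$ plays no role.

\section{Moving spheres above the critical mass.}\label{s3}

In this section $2<\lambda\le3$, that is,
\begin{equation}\label{range}
a>0,\qquad\lambda\ge3a .
\end{equation}
Let $d\mu=\tilde\rho\,dV/\beta$, a probability measure. Fix a unit vector $e\perp e_3$, put $e'=e_3\times e$, and use the coordinates
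$$x=\tanh t\;e+\sech t\,(\cos\omega\;e'+\sin\omega\;e_3),\qquad(t,\omega)\in\R\times\S^1 .$$
In these coordinates
$$dV=\sech^2t\,dt\,d\omega,\qquad1-x\cdot x'=\frac{\cosh(t-t')-\cos(\omega-\omega')}{\cosh t\,\cosh t'}.$$
Set $w=\log\tilde\rho-2\log\cosh t$, so that $d\mu=\beta^{-1}e^w\,dt\,d\omega$. Green's formula for \eqref{eqK} reads $\tilde u(x)=C-\lambda\int\log(1-x\cdot x')\,d\mu(x')$. Hence
\begin{multline}\label{rep}
w(t,\omega)=C'+\log K(\sin\omega\sech t)+a\log\cosh t\\
-\lambda\int\log\big(\cosh(t-t')-\cos(\omega-\omega')\big)\,d\mu(t',\omega').
\end{multline}
For $s,\xi\ge0$ we compare $w$ with its reflection in the circle $\{t=s\}$:
$$D_s(\xi,\omega)=w(s-\xi,\omega)-w(s+\xi,\omega).$$
We call $e$ \emph{admissible} if
\begin{equation}\label{adm}
\int\tanh\frac t2\,d\mu\le0,\qquad\int\tanh^2\frac t2\,d\mu\le\frac27 .
\end{equation}

\begin{lem}\label{dir}
There is an open arc of unit vectors $e\perp e_3$ for each of which $e$ or $-e$ is admissible.
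\end{lem}

\begin{proof}
We have
$$\tanh^2\frac t2=\frac{1-\sqrt{1-(x\cdot e)^2}}{1+\sqrt{1-(x\cdot e)^2}},$$
which increases with $|x\cdot e|$. If $\alpha$ is the difference of the longitudes of $x$ and $e$, then $|x\cdot e|\le|\cos\alpha|$. So for each $x$ the average of $\tanh^2(t/2)$ over $e$ is at most
$$\frac2\pi\int_0^{\pi/2}\frac{1-\sin\alpha}{1+\sin\alpha}\,d\alpha=\frac4\pi-1<\frac27 .$$
By Fubini's theorem and continuity in $e$, the second condition in \eqref{adm} holds on an open arc. Replacing $e$ by $-e$ preserves the second integral and changes the sign of the first.
\end{proof}

\begin{lem}\label{Nlem}
Let $e$ be admissible and $N(t)=\int\tanh\frac{t-t'}2\,d\mu(t',\omega')$. Then for all $t>0$,
$$3N(t)>\tanh t\qquad\mbox{and}\qquad3N(t)>\frac d{dt}\Big(t\tanh\frac t2\Big).$$
\end{lem}

\begin{proof}
Write $\theta=\tanh(t/2)\in(0,1)$, $r=\tanh(t'/2)$ and $m=2/7$. Then
$$\tanh\frac{t-t'}2=\theta-(1-\theta^2)\frac r{1-\theta r},$$
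$$\frac r{1-\theta r}=-\frac m{1+m\theta}+\frac{r+m}{(1+m\theta)^2}+\frac{\theta(r+m)^2}{(1+m\theta)^2(1-\theta r)}.$$
By \eqref{adm}, $\int(r+m)\,d\mu\le m$ and $\int(r+m)^2d\mu\le m+m^2$. Since $1-\theta r\ge1-\theta$, we get
$$\int\frac r{1-\theta r}\,d\mu\le\frac{m\theta}{(1+m\theta)(1-\theta)},\qquad\mbox{so}\qquad N(t)\ge\frac{(1-m)\theta}{1+m\theta}=\frac{5\theta}{7+2\theta}.$$
Now
$$15-(7+2\theta)\left(2-\tfrac23\theta^2\right)=1-4\theta+\tfrac{14}3\theta^2+\tfrac43\theta^3>0,$$
because $1-4\theta+\frac{14}3\theta^2$ has negative discriminant. Therefore $3N(t)>2\theta-\frac23\theta^3$. It remains to note that $\tanh t=2\theta/(1+\theta^2)\le2\theta-\theta^3$, and that
$$\frac d{dt}\Big(t\tanh\frac t2\Big)=\theta+(1-\theta^2)\artanh\theta=2\theta-\sum_{k\ge1}\frac{2\theta^{2k+1}}{4k^2-1}\le2\theta-\frac23\theta^3 .\qedhere$$
\end{proof}

The next proposition takes the place of the strong maximum principle and Hopf's lemma.

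\begin{pro}\label{gain}
Let $e$ be admissible and $s>0$. If $D_s\ge0$, then $D_s(\xi,\omega)\ge c\tanh\xi$ for some $c>0$ and all $(\xi,\omega)$.
\end{pro}

\begin{proof}
Since $|s-\xi|\le s+\xi$, \eqref{well} gives
$$K\big(\sin\omega\sech(s-\xi)\big)\ge K\big(\sin\omega\sech(s+\xi)\big).$$
Putting $\xi'=s-t'$, we deduce from \eqref{rep} that
\begin{equation}\label{D1}
D_s(\xi,\omega)\ge\lambda\int\log\frac{\cosh(\xi+\xi')-\cos(\omega-\omega')}{\cosh(\xi-\xi')-\cos(\omega-\omega')}\,d\mu-aL(\xi),
\end{equation}
where
$$L(\xi)=\int_{s-\xi}^{s+\xi}\tanh t\,dt=2\artanh(\tanh s\tanh\xi).$$
The integrand in \eqref{D1} is odd in $\xi'$. So we may instead integrate it over $\{\xi'>0\}$ against
$$d\nu=\beta^{-1}\big(e^{w(s-\xi',\omega')}-e^{w(s+\xi',\omega')}\big)\,d\xi'\,d\omega',$$
which is nonnegative because $D_s\ge0$. For $\xi,\xi'>0$ the integrand increases with $\cos(\omega-\omega')$. Hence it is at least
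$$k(\xi,\xi')=\log\frac{\cosh(\xi+\xi')+1}{\cosh(\xi-\xi')+1}=4\artanh\Big(\tanh\frac\xi2\tanh\frac{\xi'}2\Big).$$
Set $I(\xi)=\int_{\{\xi'>0\}}k(\xi,\xi')\,d\nu\ge0$. By \eqref{range},
\begin{equation}\label{D2}
D_s(\xi,\omega)\ge a\big(3I(\xi)-L(\xi)\big).
\end{equation}
The kernel $k$ is also odd in $\xi'$, and $k(\xi,s-t')=\int_{s-\xi}^{s+\xi}\tanh\frac{t-t'}2\,dt$. Returning to $\mu$, we obtain
$$I(\xi)=\int_{s-\xi}^{s+\xi}N(t)\,dt .$$

{\bf CASE 1}: $0<\xi\le s$. Here $3I(\xi)-L(\xi)=\int_{s-\xi}^{s+\xi}(3N(t)-\tanh t)\,dt$. By Lemma \ref{Nlem} the integrand is continuous and positive on $(0,2s]$. So the integral is at least $c_1\xi$ for some $c_1>0$.

{\bf CASE 2}: $\xi\ge s$. As $\artanh$ is convex on $[0,1)$ and vanishes at $0$, we have $L(\xi)\le2s\tanh\xi$. For the same reason $k(\xi,\xi')/\tanh(\xi/2)$ increases with $\xi$ when $\xi'>0$. Also $\tanh(\xi/2)/\tanh\xi$ increases. Since $\nu\ge0$, it follows that $I(\xi)/\tanh\xi$ is nondecreasing. Thus
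$$3I(\xi)-L(\xi)\ge\frac{\tanh\xi}{\tanh s}\left(3\int_0^{2s}N(t)\,dt-2s\tanh s\right).$$
The bracket is positive by the second inequality of Lemma \ref{Nlem}.

In both cases the claim follows from \eqref{D2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $e$ be admissible. We have
$$D_s(\xi,\omega)=\log\tilde\rho(s-\xi,\omega)-\log\tilde\rho(s+\xi,\omega)+2\log\frac{\cosh(s+\xi)}{\cosh(s-\xi)},$$
with $\log\tilde\rho$ smooth on $\S^2$. Hence $D_s/\tanh\xi$ extends to a continuous function of $(s,\xi,\omega)\in[0,\infty)\times[0,\infty]\times\S^1$.

For large $s$ we have $D_s\ge0$. If $\xi\le s/2$, this holds because $\partial_tw\le C\sech t-2\tanh t<0$ for $t\ge s/2$. If $\xi\ge s/2$, it holds because the last logarithm is at least $s-\log2$, while $\log\tilde\rho$ is bounded.

Let $\bar s=\inf\{s\ge0:D_{s'}\ge0\mbox{ for all }s'\ge s\}$, so that $D_{\bar s}\ge0$. If $\bar s>0$, Proposition \ref{gain} and the compactness of $[0,\infty]\times\S^1$ give $D_s\ge0$ for all $s$ near $\bar s$. This contradicts the definition of $\bar s$. Therefore $D_0\ge0$.

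Let $R_e$ be the reflection in $e^\perp$. The map $\Phi$ commutes with $R_e$ and preserves $\{x\cdot e>0\}$, and $J\circ R_e=J$. So $D_0\ge0$ means that $\rho\circ R_e\ge\rho$ on $\{y\cdot e>0\}$. By \eqref{mom},
$$\int_{\{y\cdot e>0\}}(\rho\circ R_e-\rho)\,(y\cdot e)\,dV=0,$$
and hence $\rho\circ R_e=\rho$. Since $R_{-e}=R_e$, Lemma \ref{dir} shows that this holds for all $e$ in an open arc. These reflections generate all rotations about $n$.
\end{proof}

\section{A Bochner identity for two solutions.}\label{s4}

Let $z$ be the stereographic coordinate with $z=0$ at $-n$, and let $\Lambda=1+|z|^2$. Then $1+y_3=2|z|^2/\Lambda$, $dV=4\Lambda^{-2}dA$ and $\Delta=\Lambda^2\partial_z\partial_{\bar z}$, where $dA$ is the Lebesgue measure. We write $\nabla_0,\Delta_0$ for the Euclidean gradient and Laplacian.

For a real function $\varphi$ put $D_\varphi f=f_z-\varphi_zf$. From $(D_\varphi f)_{\bar z}=D_\varphi(f_{\bar z})-\varphi_{z\bar z}f$ we get
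\begin{equation}\label{BK}
e^{-\varphi}\big(|f_{\bar z}|^2-|D_\varphi f|^2+\varphi_{z\bar z}|f|^2\big)=\partial_z\big(e^{-\varphi}f_{\bar z}\bar f\big)-\partial_{\bar z}\big(e^{-\varphi}\bar fD_\varphi f\big).
\end{equation}

Let $u_1,u_2$ be two solutions of \eqref{eq}, and define
$$\phi=\frac{u_2-u_1}2,\qquad p=\phi_z,\qquad W=\frac{u_1+u_2}2+\log\frac{4h}{\Lambda^2}.$$
Then
\begin{equation}\label{sys}
\Delta_0\phi=-e^W\sinh\phi,\qquad\Delta_0W=-e^W\cosh\phi+4\Lambda^{-2}(a+2\gamma y_3).
\end{equation}

\begin{lem}\label{boch}
Let $b\in\R$, and let $G>0$ satisfy $\Delta\log G=a-b+2\gamma y_3$ away from the poles. Set $\varphi=W-\log G$. Then, away from the poles,
\begin{equation}\label{curv}
\varphi_{z\bar z}=-\tfrac14e^W\cosh\phi+b\Lambda^{-2},
\end{equation}
and on $A_\varepsilon=\{\varepsilon<|z|<1/\varepsilon\}$ we have
\begin{equation}\label{main}
\int_{A_\varepsilon}e^{-\varphi}|D_\varphi p|^2dA+\frac1{16}\int_{A_\varepsilon}(\cosh\phi-1)\Delta G\,dV=b\int_{A_\varepsilon}e^{-\varphi}\frac{|p|^2}{\Lambda^2}\,dA+B_\varepsilon .
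\end{equation}
Here $|B_\varepsilon|$ is at most a constant times
\begin{equation}\label{bdry}
\int_{\partial A_\varepsilon}\Big(e^{-\varphi}|p|\big(|p_{\bar z}|+|D_\varphi p|\big)+G|\phi||p|+|\nabla_0G|\phi^2\Big)|dz| .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{curv} follows from \eqref{sys}. Since $e^{-\varphi}=Ge^{-W}$, $p_{\bar z}=-\frac14e^W\sinh\phi$ and $|p|^2=\frac14|\nabla_0\phi|^2$, we have
\begin{align*}
e^{-\varphi}\big(|p_{\bar z}|^2+\varphi_{z\bar z}|p|^2\big)&=\frac G{16}\big(e^W\sinh^2\phi-\cosh\phi\,|\nabla_0\phi|^2\big)+b\,e^{-\varphi}\frac{|p|^2}{\Lambda^2}\\
&=-\frac G{16}\Delta_0(\cosh\phi-1)+b\,e^{-\varphi}\frac{|p|^2}{\Lambda^2}.
\end{align*}
Now integrate \eqref{BK} with $f=p$ and apply Green's formula.
\end{proof}

\begin{rem}\label{inv}
The forms $p\,dz$, $e^W|dz|^2$ and $\Lambda^{-2}|dz|^2$ are smooth tensors on $\S^2$, and \eqref{main} and \eqref{bdry} keep their form in the coordinate $1/z$. The same holds for \eqref{BK} when $f\,dz^2$ is a quadratic differential and the weight is $e^{-\varphi}\Lambda^2$. So the pole $n$ is treated in the coordinate $1/z$, and it contributes no boundary term if $G$ is smooth and positive there.
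\end{rem}

We apply the lemma with two different weights $G$.

\begin{pro}\label{half}
Let $0<a\le2$. If $u$ solves \eqref{eq} and $\nabla u(-n)=0$, then $u(z)=u(-z)$.
\end{pro}

\begin{proof}
Take $u_1(z)=u(z)$, $u_2(z)=u(-z)$ and
$$G=\frac h{1+y_3}.$$
As $\Delta\log(1+y_3)=-1$, Lemma \ref{boch} applies with $b=a-1\le1$. For $y_3>-1$,
\begin{equation}\label{sub1}
\frac{\Delta G}G=1+2\gamma y_3+(1-y_3^2)\Big(\gamma+\frac1{1+y_3}\Big)^2\ge1+2\gamma y_3+2\gamma(1-y_3)>0 .
\end{equation}
Near $z=0$, $|z|^2e^{-\varphi}$ is smooth and positive, so $\varphi_z=1/z+O(1)$. The function $\phi$ is odd and $\nabla\phi(0)=0$. Hence $\phi=O(|z|^3)$, $p=O(|z|^2)$, and $p_{\bar z},D_\varphi p=O(|z|)$. Thus $B_\varepsilon\to0$, and \eqref{main} gives
\begin{equation}\label{id1}
\int e^{-\varphi}|D_\varphi p|^2dA+\frac1{16}\int(\cosh\phi-1)\Delta G\,dV=bP,
\end{equation}
where $P=\int e^{-\varphi}\Lambda^{-2}|p|^2dA$.

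We claim that
\begin{equation}\label{poin}
\int e^{-\varphi}|D_\varphi p|^2dA\ge(2-b)P .
\end{equation}
The function $\phi$ is orthogonal to $y_1,y_2$ by \eqref{mom}, and to $y_3$ because it is odd in $z$. So there is a smooth function $\eta$ on $\S^2$, odd in $z$, with $(\Delta+2)\eta=-\phi$. Let
$$\sigma=\eta_{zz}+\frac{2\bar z}\Lambda\,\eta_z .$$
Then $\sigma\,dz^2$ is the $(2,0)$ part of the Hessian of $\eta$, so it is smooth on $\S^2$. Moreover $\sigma$ is odd, and
$$\sigma_{\bar z}=\Lambda^{-2}(\Delta\eta+2\eta)_z=-\Lambda^{-2}p .$$
In particular $\sigma_{\bar z}=O(|z|^2)$, so that $\sigma=cz+O(|z|^3)$ and $\sigma_z=c+O(|z|^2)$ near $0$.

Let $\tilde\varphi=\varphi-2\log\Lambda$. Then $D_{\tilde\varphi}\sigma=O(|z|)$ near $0$, since $\sigma_z$ and $\sigma/z$ cancel to leading order. By \eqref{curv}, $\tilde\varphi_{z\bar z}\le-(2-b)\Lambda^{-2}$. We integrate \eqref{BK} with $f=\sigma$ and weight $e^{-\tilde\varphi}$. The boundary terms on $\{|z|=\varepsilon\}$ are $O(\varepsilon)$, and there are none at $n$ by Remark \ref{inv}. Hence
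$$P=\int e^{-\tilde\varphi}|\sigma_{\bar z}|^2dA\ge(2-b)\int e^{-\varphi}|\sigma|^2dA .$$
Next,
$$\partial_z\big(e^{-\varphi}p\,\bar\sigma\big)=e^{-\varphi}\big(\bar\sigma D_\varphi p-\Lambda^{-2}|p|^2\big).$$
The $1$-form $e^{-\varphi}p\,\bar\sigma\,d\bar z$ is smooth at $n$ and is $O(|z|)$ at $0$. Therefore $P=\int e^{-\varphi}\bar\sigma D_\varphi p\,dA$. By the Cauchy--Schwarz inequality,
$$P^2\le\frac P{2-b}\int e^{-\varphi}|D_\varphi p|^2dA,$$
which proves \eqref{poin}.

Since $2-b\ge b$, \eqref{id1} and \eqref{poin} give $\int(\cosh\phi-1)\Delta G\,dV\le0$. By \eqref{sub1}, $\phi\equiv0$.
\end{proof}

\begin{pro}\label{poles}
Let $\frac12<a\le2$. If $u$ solves \eqref{eq} and $\nabla u(n)=\nabla u(-n)=0$, then $u$ is axially symmetric.
\end{pro}

\begin{proof}
Take $u_1=u$ and $u_2=u\circ R$, where $R$ is any rotation about $n$, and
$$G=h\,(1-y_3^2)^{-a/2}.$$
Lemma \ref{boch} applies with $b=0$. Writing $q=1-y_3^2$, we have
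\begin{align}\label{sub2}
q\,\frac{\Delta G}G&=(a+2\gamma y_3)\,q+(ay_3-\gamma q)^2\\
&=\big(\gamma q+(1-a)y_3\big)^2+aq+(2a-1)y_3^2>0 .\nonumber
\end{align}
Near $z=0$, $|z|^ae^{-\varphi}$ and $|z|^aG$ are smooth and positive, so $\varphi_z=\frac a{2z}+O(1)$. By hypothesis $\phi=O(|z|^2)$, and then $p_{\bar z}=O(|z|^2)$ by \eqref{sys}. It follows that $p=cz+O(|z|^2)$ and $p_z=c+O(|z|)$, whence
$$D_\varphi p=\Big(1-\frac a2\Big)c+O(|z|).$$
The part of \eqref{bdry} on $\{|z|=\varepsilon\}$ is therefore
$$O\big((2-a)\,\varepsilon^{2-a}+\varepsilon^{3-a}\big).$$
This tends to zero for every $a\le2$, the endpoint included. The same estimate holds at $n$ by Remark \ref{inv}. So $B_\varepsilon\to0$. Both integrands on the left of \eqref{main} are nonnegative, and \eqref{sub2} forces $\phi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Clearly $(i)\Rightarrow(ii)\Rightarrow(iii)$. Assume $(iii)$. If $\beta\le12\pi$, then $(i)$ holds by Theorem \ref{t1}. Otherwise $1<a\le2$. By Proposition \ref{half}, $u$ is invariant under the rotation by $\pi$ about $n$. Hence $\nabla u(n)=0$ as well, and Proposition \ref{poles} gives $(i)$.
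\end{proof}

\section{Absence of symmetry-breaking bifurcation.}\label{s5}

We shall use the following consequence of the Alexandrov--Bol inequality, see \cite{Ba,Su}.

\medskip
\noindent\textbf{Lemma D.} \emph{Let $w$ be smooth with $\Delta_0w+e^w\ge0$ in a disk $B\subset\R^2$, and let $\Omega\Subset B$ be a simply connected Lipschitz domain. If $\Delta_0\phi+e^w\phi=0$ has a nontrivial solution in $H^1_0(\Omega)$, then $\int_\Omega e^w\,dA\ge4\pi$.}
\medskip

\begin{proof}[Proof of Theorem \ref{t3}]
Let $u$ be an axially symmetric solution of \eqref{eq} with $0<a\le2$. Up to an additive constant, an element of the kernel of the linearized operator solves $\Delta\phi+\rho\phi=0$.

We now use coordinates $(t,\theta)$, where $y_3=\tanh t$ and $\theta$ is the longitude. Set
$$U=u-\lambda\log\cosh t,\qquad H=a\log\cosh t-\gamma\tanh t,\qquad V=e^{U+H}=\rho\sech^2t .$$
Then $U''=-V$ and $U'(\mp\infty)=\pm\lambda$. For $m\ge1$, the coefficient $f(t)$ of $\cos m\theta$ or $\sin m\theta$ in $\phi$ satisfies
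$$f''-m^2f+Vf=0,\qquad f,f'=O(e^{-m|t|}).$$
We must show that $f\equiv0$.

{\bf CASE 1}: $m\ge2$. The function $H'=ay_3-\gamma(1-y_3^2)$ changes sign exactly once, from negative to positive. The function $V+\frac12U'^2$ has derivative $VH'$ and tends to $\lambda^2/2$ at both ends. Hence $V+\frac12U'^2<\lambda^2/2\le2m^2$. Integrating by parts,
$$0=\int_\R\big(f'^2+(m^2-V)f^2\big)dt=\int_\R\Big(\big(f'-\tfrac12U'f\big)^2+\big(m^2-\tfrac12V-\tfrac14U'^2\big)f^2\Big)dt .$$
So $f\equiv0$.

{\bf CASE 2}: $m=1$. Suppose $f\not\equiv0$. The zeros of $f$ are simple, and they are finite in number because $V(\pm\infty)=0$. By \eqref{linmom}, $Vf\sech t$ is orthogonal to $1$ and to $\tanh t$. So $f$ has at least two zeros. Let $t_1<t_2$ be the first two, and let $t_3$ be the next one, or $t_3=+\infty$ if there is none. We may assume $f>0$ on $(-\infty,t_1)$.

The function $\psi=e^{-t}(\lambda-U')=e^{-t}\int_{-\infty}^tV$ is positive, and $\psi,\psi'=O(e^t)$ at $-\infty$. It satisfies
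$$\psi''-\psi+V\psi=e^{-t}V(a+H')=e^{-t}V(1+y_3)\big(a-\gamma(1-y_3)\big).$$
Multiplying by $f$ and integrating, we find
$$\int_{-\infty}^{t_1}f\,e^{-t}V(1+y_3)\big(a-\gamma(1-y_3)\big)dt=-f'(t_1)\psi(t_1)>0 .$$
Thus $a>\gamma(1-y_3)$ at some $t_0<t_1$, and then for all $t\ge t_0$. On the cap $\{t>t_0\}\cup\{n\}$ we obtain
$$\Delta\log\rho+\rho-2=a+2\gamma y_3>\gamma(1+y_3)>0 .$$
Write $\rho\,dV=e^w\,dA$ in the coordinate $1/z$. The last inequality says that $\Delta_0w+e^w>0$ in the disk corresponding to this cap.

The function $f(t)\sin\theta$ solves $\Delta_0\phi+e^w\phi=0$, and vanishes on the boundary of each of the four sectors
$$(t_i,t_{i+1})\times(0,\pi),\qquad(t_i,t_{i+1})\times(\pi,2\pi),\qquad i=1,2 .$$
By Lemma D, each sector carries mass at least $4\pi$. The region $\{t<t_1\}$ has positive mass, so $\beta>16\pi$, a contradiction. This proves the statement about the kernel.

The axially symmetric solutions obviously form a closed subset of $\mathcal S$. Suppose that one of them, $u$, is the limit of solutions $u_k$ which are not axially symmetric. The functions $\phi_k=\partial_\theta u_k/\|\partial_\theta u_k\|_\infty$ solve $\Delta\phi_k+\rho_k\phi_k=0$, with $\rho_k\to\rho$ uniformly. By elliptic estimates a subsequence converges in $C^1$ to a solution $\phi\not\equiv0$ of $\Delta\phi+\rho\phi=0$. This limit has zero mean on every circle of latitude, so it is not axially symmetric. This contradicts the first part of the proof.
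\end{proof}

\end{document}
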